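\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\1}{\mathds{1}}
\newcommand{\ii}{\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ex}{\mathrm{ex}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Classical DFT: The Inverse Problem]{Classical Density Functional Theory:\\ The Inverse Problem for Infinite Systems}
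\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the one-particle densities of infinite classical Gibbs states in external potentials bounded from below, for superstable short-range interactions at any positive temperature. Every bounded density $\rho$ occurs, provided only that $(1+\eps)\rho$ is compatible with the hard core when there is one. The potential equals $-T\log\rho$ up to a uniformly bounded function. It is unique up to surface effects and, for periodic densities, unique among periodic potentials. Exact uniqueness fails for hard spheres in dimensions $d\geq2$. We also show that the Ornstein--Zernike direct correlation function exists and is square integrable in every phase, and we prove the local density approximation up to close packing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Classical density functional theory (DFT) describes an inhomogeneous fluid or solid through its one-particle density $\rho(x)$ alone~\cite{Evans}. It rests on a principle inherited from Hohenberg--Kohn~\cite{HK} and Mermin~\cite{Mermin}: every reasonable $\rho$ is the equilibrium density in exactly one external potential $V$. Finding $V$ is the \emph{inverse problem}. The first derivative of the free energy functional is $-V$, and the second is given by the direct correlation function of Ornstein and Zernike~\cite{OZ}. Practical functionals are built on the premise that both objects remain well behaved in a macroscopic sample, even at a phase transition. Indeed, the crystals and interfaces to which the theory is applied are infinite and dense.

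The rigorous theory has so far required the system to be finite, dilute or one-dimensional. For finite systems, Chayes, Chayes and Lieb~\cite{CCL} proved the existence and uniqueness of $V$ in the absence of a hard core, and constructed the direct correlation function. Chayes and Chayes~\cite{CC} then gave necessary and sufficient conditions for general stable interactions in the grand-canonical ensemble. These results are qualitative and do not allow one to take the thermodynamic limit. Uniform control is available when $\rho$ is small, from the expansions of Jansen, Kuna and Tsagkarogiannis~\cite{JKT,KT}, and for hard rods, from the exact solution of Percus~\cite{Percus}. Constant densities can be treated by the usual thermodynamic formalism, see for instance~\cite{Ruelle70,FH22}. At arbitrary density, Jex, Lewin and Madsen proved universal bounds on the free energy~\cite{JLM1} and, without hard core, the local density approximation~\cite{JLM2}. They pointed out in~\cite{JLM1} the lack of quantitative information on $V$.

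The purpose of this paper is to solve the inverse problem for infinite systems, with no smallness assumption. Our main result is the pointwise bound
\begin{equation}\label{eq:intro}
|V(x)+T\log\rho(x)|\leq C(1+T),
\end{equation}
where $C$ depends only on the interaction, on $\|\rho\|_{L^\ii}$ and, if there is a hard core, on a number $\eps>0$ such that $(1+\eps)\rho$ is the density of some random sphere packing. It yields a complete description of the densities of Gibbs states in potentials bounded from below. For the Lennard-Jones interaction these are all the bounded densities. For hard spheres they include every profile whose supremum is below the close-packing density.

We then study the dependence of $V$ on $\rho$. In infinite volume the Hohenberg--Kohn--Mermin theorem survives in a mean-square sense, but we show that its literal statement is false. The direct correlation function turns out to be bounded and square integrable in every Gibbs state, whether or not the ordinary correlations decay. The map $\rho\mapsto V$ thus satisfies a Lipschitz estimate independent of the size of the system, although no such estimate can hold for $V\mapsto\rho$ across a first-order transition. As an application we extend the local density approximation to hard cores, with a better rate than in~\cite{JLM2}.

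Without hard core, the proof of~\eqref{eq:intro} is short. Widom's formula~\cite{Widom} expresses $V+T\log\rho$ through the cost of inserting a particle, and a small ball is empty with probability at least $1/2$ when the density is bounded. This gives one inequality. The other follows from Ruelle's superstability estimate~\cite{Ruelle70}, for which we give a brief proof. With a hard core one must find a hole as large as a particle, which is a rare event near close packing. We compare the Gibbs state locally with a denser packing and absorb the boundary terms by means of a slowly decaying weight. A discrete relative of this bound, for random matchings, is due to Kahn and Kayll~\cite{KK}.

The other results combine~\eqref{eq:intro} with a lower bound on density fluctuations. Such bounds go back to Ginibre~\cite{Ginibre}, and we use the argument of Dereudre--Flimmel~\cite{DF} and Frommer--Hanke~\cite{FH26}. Adding an orthogonal projection to that argument produces an exact formula for the direct correlation function. We work throughout at $T>0$ and do not consider finite canonical systems.

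\section{Main results}

\subsection{Gibbs states and free energy}

A configuration is a locally finite set $\gamma\subset\R^d$. We write $\gamma_\Lambda=\gamma\cap\Lambda$ and call $n_k$ the number of points in $k+[0,1)^d$, for $k\in\Z^d$. Given a pair potential $w$, we set
$$U(\eta)=\sum_{\{x,y\}\subset\eta}w(x-y),\qquad W(\eta,\gamma)=\sum_{x\in\eta,\,y\in\gamma}w(x-y)$$
for finite $\eta$, and $W(x,\gamma)=W(\{x\},\gamma)$.

\begin{assumption}[on the interaction]\label{ass}
The function $w:\R^d\to\R\cup\{+\ii\}$ is even and Borel measurable, and there are $\kappa>0$, $r_0\geq0$ and $s>d$ such that
\begin{enumerate}
\item $U(\eta)\geq\sum_{k}(\kappa^{-1}n_k^2-\kappa n_k)$ for every finite configuration $\eta$;
\item $w(x)\geq-\kappa(1+|x|)^{-s}$ for all $x$;
\item $w(x)=+\ii$ for $|x|<r_0$, and $\sup_{|x|\geq r}(1+|x|)^sw(x)<\ii$ for all $r>r_0$.
\end{enumerate}
\end{assumption}

There is a hard core exactly when $r_0>0$, and $w$ may diverge arbitrarily fast as $|x|\to r_0$. Hard spheres, square wells, the Lennard-Jones potential and all the interactions of~\cite{JLM2} are allowed. Our constants may always depend on $d$ and $w$.

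A \emph{state} $\bP$ is a probability measure on configurations, with expectation $\bE$. Its density is defined by $\bE\sum_{x\in\gamma}g(x)=\int g\rho_\bP$. A \emph{potential} is a Borel function $V:\R^d\to\R\cup\{+\ii\}$ which is bounded from below, considered up to null sets. It includes the chemical potential, and $z=e^{-V/T}$ is the corresponding activity. On finite configurations we use the measure $\rd\eta=\sum_{n\geq0}\rd x_1\cdots\rd x_n/n!$ and the notation $z^\eta=\prod_{x\in\eta}z(x)$. Let
$$H_\Lambda(\gamma)=U(\gamma_\Lambda)+W(\gamma_\Lambda,\gamma_{\Lambda^c}).$$
We call $\bP$ a \emph{Gibbs state in the potential $V$} if $\sum_k(1+|k|)^{-s}n_k^2<\ii$ almost surely and if, for every bounded Borel set $\Lambda$, the law of $\gamma_\Lambda$ given $\gamma_{\Lambda^c}$ is
\begin{equation}\label{eq:DLR}
Z_\Lambda(\gamma)^{-1}e^{-H_\Lambda(\eta\cup\gamma_{\Lambda^c})/T}\,(z\1_\Lambda)^\eta\,\rd\eta .
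\end{equation}
Here $Z_\Lambda(\gamma)\geq1$ is the normalization. The growth condition on $n_k$ holds for all the tempered states of~\cite{Ruelle70}. By~\cite{Georgii,NZ}, the equations~\eqref{eq:DLR} are equivalent to
\begin{equation}\label{eq:GNZ}
\bE\sum_{x\in\gamma}F(x,\gamma\setminus\{x\})=\int_{\R^d}z(x)\,\bE\big[F(x,\gamma)e^{-W(x,\gamma)/T}\big]\rd x,\qquad\forall F\geq0.
\end{equation}
In particular we have Widom's formula
\begin{equation}\label{eq:Widom}
\rho_\bP=z\,e^{-u_\bP/T},\qquad u_\bP(x):=-T\log\bE\, e^{-W(x,\gamma)/T}.
\end{equation}
The function $u_\bP$ is the excess chemical potential. For $z\in L^1(\R^d)$, the usual finite Gibbs state is $\bP_z=Z[z]^{-1}e^{-U(\eta)/T}z^\eta\,\rd\eta$, with partition function $Z[z]$.

For $\rho$ and $\rho\log\rho$ in $L^1(\R^d)$, the grand-canonical functional of~\cite{JLM1} is
$$G_T[\rho]=\inf_{\rho_\bQ=\rho}\cG_T(\bQ),\qquad\cG_T(\bQ)=\int\Big(U+T\log\frac{\rd\bQ}{\rd\eta}\Big)\rd\bQ,$$
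and its excess part is $G_T^\ex[\rho]=G_T[\rho]-T\int\rho(\log\rho-1)$. With $\cH$ the relative entropy, we have
\begin{equation}\label{eq:Gibbs}
\cG_T(\bQ)=T\cH(\bQ|\bP_z)+T\int\rho_\bQ\log z-T\log Z[z]
\end{equation}
whenever $\rho_\bQ\log z\in L^1$. Thus $\bP_z$ minimizes $\cG_T$ among the states of the same density.

\subsection{Representability and bounds on the potential}

We say that $\rho$ is \emph{$r$-representable} if it is the density of a state whose points are almost surely at mutual distances at least $r$. This is a purely geometric condition, and it is void for $r=0$. For $M>0$ and $0<\eps\leq1$ we introduce the convex set
$$\cD_{M,\eps}=\big\{0\leq\rho\leq M\ :\ (1+\eps)\rho\text{ is $r_0$-representable}\big\}.$$
No decay at infinity is required.

\begin{theorem}[Solution of the inverse problem]\label{thm:main}
Let $w$ satisfy Assumption~\ref{ass} and let $T>0$. A function $\rho$ is the density of a Gibbs state in some potential $V$ if and only if $\rho\in\cD_{M,\eps}$ for some $M$ and $\eps$. In that case, every Gibbs state $\bP$ of density $\rho$ satisfies $\sup_x|u_\bP(x)|\leq C(1+T)$. In other words, $V=+\ii$ where $\rho=0$ and
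\begin{equation}\label{eq:main}
\boxed{|V(x)+T\log\rho(x)|\leq C(1+T)}
\end{equation}
where $\rho>0$. The constant $C$ depends only on $d,w,M,\eps$. If in addition $\int\rho<\ii$, then $V$ is unique and $\bP=\bP_z$.
\end{theorem}

When $\int\rho<\ii$ we denote this potential by $V[\rho]$ and write $u[\rho]$ for $u_\bP$. Existence and uniqueness in that case belong to the theory of~\cite{CCL,CC}, but we recover them from~\eqref{eq:main}.

Without hard core, every bounded density is thus an equilibrium density. For $r_0>0$, let $\rho_{\rm cp}$ be the close-packing density, that is, the largest number of points per unit volume at mutual distances at least $r_0$. We set $\rho_{\rm cp}=+\ii$ if $r_0=0$. If $\rho$ is $r$-representable then so is any $0\leq\rho'\leq\rho$, as one sees by keeping each point $x$ with probability $\rho'(x)/\rho(x)$. Averaging periodic packings over translations, as in~\cite[Sec.~6]{JLM1}, therefore shows that for each $M<\rho_{\rm cp}$ there is an $\eps>0$ with
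\begin{equation}\label{eq:cp}
\cD_{M,\eps}=\{0\leq\rho\leq M\}.
\end{equation}
This threshold is optimal, since no constant larger than $\rho_{\rm cp}$ is representable.

\subsection{Uniqueness}

From now on, and in the corresponding proofs, constants may also depend on $T$. Surface effects in a cube of side length $\ell$ are measured by
$$b(\ell)=\frac1\ell\int_0^\ell(1+t)^{d-s}\,\rd t .$$
This tends to zero as $\ell\to\ii$, and $b(\ell)\leq C/\ell$ if $s>d+1$.

\begin{theorem}[Uniqueness in the mean]\label{thm:unique}
Let $\rho\in\cD_{M,\eps}$ and let $V$ be any potential having a Gibbs state of density $\rho$. For every cube $\Lambda$ of side length $\ell$ we have
\begin{equation}\label{eq:mean}
\frac1{|\Lambda|}\int_\Lambda\rho\,\big|V-V[\rho\1_\Lambda]\big|^2\leq C\,b(\ell),
\end{equation}
with $C=C(M,\eps,T)$. Hence any two such potentials satisfy $\int_\Lambda\rho|V_1-V_2|^2\leq4C|\Lambda|b(\ell)$.

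If $\rho$ is periodic with respect to a lattice of full rank, then exactly one of these potentials is periodic with respect to that lattice, and it has a periodic Gibbs state of density $\rho$. If $\rho$ is constant, so is this potential.
\end{theorem}

One cannot conclude that $V_1=V_2$ in general.

\begin{theorem}[Failure of exact uniqueness]\label{thm:counter}
Let $d\geq2$ and $w(x)=(+\ii)\1(|x|<r_0)$ with $r_0>0$. There exist a bounded density $\rho$ and a continuum of distinct potentials, all equal outside a fixed ball, each of which has a Gibbs state of density $\rho$.
\end{theorem}

The states in our example are mixtures of pure phases. The same is true of the states which represent a constant density in a coexistence region.

\subsection{The direct correlation function}

For a Gibbs state $\bP$ of density $\rho$ we define
\begin{gather*}
I_x(\gamma)=e^{(u_\bP(x)-W(x,\gamma))/T},\qquad Y(x,y)=\bE[I_xI_y],\\
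h(x,y)=e^{-w(x-y)/T}\,Y(x,y)-1,\qquad c_{\rm PY}(x,y)=\big(e^{-w(x-y)/T}-1\big)Y(x,y).
\end{gather*}
By~\eqref{eq:GNZ}, the two-particle density is $\rho(x)\rho(y)(1+h(x,y))$. Thus $h$ is the total correlation function, $Y$ is the cavity function, and $c_{\rm PY}$ is the Percus--Yevick approximation~\cite{PY} of the direct correlation function $c$.

We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the scalar product and norm of $L^2(\rho\,\rd x)$, and let kernels act by $(hg)(x)=\int h(x,y)g(y)\rho(y)\rd y$. A \emph{test function} is a bounded real Borel function $g$ with $\int|g|\rho<\ii$. The fluctuation $N(g)=\sum_{x\in\gamma}g(x)-\int g\rho$ satisfies $\bE N(g)^2=\langle g,(1+h)g\rangle$.

The Ornstein--Zernike equation reads $1-c=(1+h)^{-1}$. In the presence of long-range order $h$ does not decay and need not define an operator on $L^2(\rho\,\rd x)$. We therefore write the equation in terms of quadratic forms:
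\begin{equation}\label{eq:OZ}
\langle\phi,(1-c)\phi\rangle=\sup_g\big\{2\langle\phi,g\rangle-\langle g,(1+h)g\rangle\big\},
\end{equation}
where $\phi$ and $g$ are test functions. This is the usual equation whenever $h$ is a bounded operator.

\begin{theorem}[Direct correlation function]\label{thm:OZ}
Let $\bP$ be any Gibbs state of density $\rho\in\cD_{M,\eps}$. There is a bounded symmetric kernel $c$, unique $\rho\otimes\rho$--almost everywhere, which satisfies~\eqref{eq:OZ} for all $\phi$. The kernel $c-c_{\rm PY}$ is positive semi-definite, and
\begin{equation}\label{eq:cbound}
\boxed{\sup_{x,y}|c(x,y)|+\sup_x\int_{\R^d}c(x,y)^2\rho(y)\,\rd y\leq C,}
\end{equation}
as well as $|\langle\phi,c\phi\rangle|\leq C\|\phi\|^2$, with $C=C(M,\eps,T)$.

If $\bP$ is translation-invariant and $\rho>0$, then $c$ is a function of $x-y$ which belongs to $L^2(\R^d)$ and tends to zero at infinity. Moreover $1-\rho\,\widehat c=1/S_{\rm ac}$, where $S_{\rm ac}$ is the density of the absolutely continuous part of the structure factor $S=1+\rho\,\widehat h$.
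\end{theorem}

Here $\widehat g(k)=\int e^{-2\pi ik\cdot x}g(x)\,\rd x$. The theorem applies at critical points, at coexistence and in crystalline phases. It is an $L^2$ version of the hypothesis of Ornstein and Zernike that $c$ stays short-ranged when $h$ does not. We do not claim that $c$ is integrable, as it is at low density~\cite{KT}.

For finite systems, the proof of the next theorem identifies $-Tc$ with the derivative of $\rho\mapsto u[\rho]$. Let $D(a'|a)=a'\log(a'/a)-a'+a$.

\begin{theorem}[Stability]\label{thm:stability}
For all $\rho_0,\rho_1\in\cD_{M,\eps}\cap L^1(\R^d)$ we have
\begin{equation}\label{eq:Lip}
\sup_x\big|u[\rho_1](x)-u[\rho_0](x)\big|\leq C\|\sqrt{\rho_1}-\sqrt{\rho_0}\|_{L^2(\R^d)}.
\end{equation}
If also $\rho_j\log\rho_j\in L^1(\R^d)$ for $j=0,1$, then
\begin{equation}\label{eq:Taylor}
\Big|G^\ex_T[\rho_1]-G^\ex_T[\rho_0]-\int u[\rho_0](\rho_1-\rho_0)\Big|\leq C\int D(\rho_1|\rho_0).
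\end{equation}
The constant $C=C(M,\eps,T)$ does not depend on the number of particles.
\end{theorem}

\subsection{The local density approximation}

The pressure $p_T(\mu)$ is the limit of $T|\Lambda|^{-1}\log Z[e^{\mu/T}\1_\Lambda]$ along growing cubes, which exists by~\cite{Ruelle69}. The free energy per unit volume of the uniform gas is $f_T(a)=\sup_\mu\{\mu a-p_T(\mu)\}$.

\begin{theorem}[Local density approximation up to close packing]\label{thm:LDA}
Let $M<\rho_{\rm cp}$. For every $0\leq\rho\leq M$ with $\sqrt\rho\in H^1(\R^d)$ and $\rho\log\rho\in L^1(\R^d)$, and every $\ell>0$, we have
\begin{equation}\label{eq:LDA}
\Big|G_T[\rho]-\int_{\R^d}f_T(\rho)\Big|\leq C\Big(b(\ell)\int_{\R^d}\rho+\ell^2\int_{\R^d}|\nabla\sqrt\rho|^2\Big),
\end{equation}
with $C=C(M,T)$.
\end{theorem}

For $s>d+1$ and a rescaled density $\rho(N^{-1/d}\,\cdot)$, the error is $O(N^{1-\frac2{3d}})$. The bound of~\cite{JLM2}, which excludes hard cores but also covers $T=0$, is $O(N^{1-\theta/d})$ for any $\theta<2/7$.

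\section{Estimates in a given potential}

In this section the potential is given and we estimate the state. We set
$$\Psi_x(\gamma)=\sum_{y\in\gamma}(1+|x-y|)^{-s},\qquad\text{so that}\quad W(x,\gamma)\geq-\kappa\Psi_x(\gamma).$$

\subsection{Bounds on the excess chemical potential}

The first lemma is a form of Ruelle's estimate, see~\cite{Ruelle70} and~\cite[App.~A]{JLM2}.

\begin{lemma}[Ruelle bound]\label{lem:Ruelle}
Let $\bP$ be a Gibbs state in a potential $V\geq-\mu$, with $\mu\geq0$. For all $p>0$ and $x\in\R^d$,
$$T\log\bE\,e^{p\Psi_x/T}\leq C_p(1+T+\mu),$$
where $C_p$ depends only on $p,d,w$. In particular $u_\bP\geq-C(1+T+\mu)$.
\end{lemma}

\begin{proof}
Two points in the unit cubes indexed by $j$ and $k$ have an interaction at least $-\psi_{j-k}$, where $\psi_j=C(1+|j|)^{-s}$. Let $\theta_k=(1+|k|/L)^{-s}$. We claim that, for $L$ large enough,
\begin{equation}\label{eq:weight}
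\sum_j|\theta_j-\theta_k|\psi_{j-k}\leq\frac{\theta_k}{2\kappa},\qquad\forall k\in\Z^d.
\end{equation}
If $|j-k|\leq(L+|k|)/2$, then $|\theta_j-\theta_k|\leq C\theta_k\min(1,|j-k|/L)$. These terms contribute $o(1)\theta_k$ as $L\to\ii$, uniformly in $k$. For the other terms we have $\psi_{j-k}\leq CL^{-s}\theta_k$ and $|j-k|>L/2$. Since $\sum_j\theta_j\leq CL^d$, the sum of $(\theta_j+\theta_k)\psi_{j-k}$ over them is at most $CL^{d-s}\theta_k$. This proves~\eqref{eq:weight}, and we fix $L$.

For $0<t<1$, let $\Lambda_t$ be the union of the unit cubes with $\theta_k>t$ and let $X_t=H_{\Lambda_t}-\mu\#\gamma_{\Lambda_t}$. From~\eqref{eq:DLR} and $Z_{\Lambda_t}\geq1$ we get $\bE e^{X_t/T}\leq e^{|\Lambda_t|}$. H\"older's inequality gives, for $0<\tau<1$,
\begin{equation}\label{eq:Holder}
\log\bE\exp\Big(\frac1T\int_\tau^1X_t\,\rd t\Big)\leq\int_0^1|\Lambda_t|\,\rd t=\sum_k\theta_k.
\end{equation}
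On the other hand, Assumption~\ref{ass} implies
$$\int_\tau^1X_t\,\rd t\geq\frac1\kappa\sum_k(\theta_k-\tau)_+n_k^2-(\kappa+\mu)\sum_k\theta_kn_k-\frac12\sum_{j,k}|\theta_j-\theta_k|\psi_{j-k}n_jn_k.$$
Let $\Sigma=\sum_k\theta_kn_k^2$, which is finite almost surely. The last term is at most $\Sigma/(4\kappa)$ in absolute value, by~\eqref{eq:weight} and $2n_jn_k\leq n_j^2+n_k^2$. The middle one is at most $\Sigma/(4\kappa)+\kappa(\kappa+\mu)^2\sum_k\theta_k$. We let $\tau\to0$ in~\eqref{eq:Holder} and obtain from Fatou's lemma
$$T\log\bE\,e^{\Sigma/(2\kappa T)}\leq Cm^2,\qquad m:=1+T+\mu.$$
As $\Sigma\geq n_0^2$, the same bound holds with $n_0^2$ in place of $\Sigma$, hence with any $n_k^2$ after a translation. Now $an\leq n^2/(2\kappa m)+\kappa ma^2/2$ and $m\geq1$, so Jensen's inequality gives $T\log\bE e^{an_k/T}\leq C(1+a^2)m$. Finally $p\Psi_x\leq\sum_ka_kn_k$ for some $a_k\geq0$ with $\sum_ka_k\leq Cp$, and we conclude by H\"older's inequality.
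\end{proof}

When $r_0>0$, a Gibbs state is carried by \emph{packings}, that is, configurations with mutual distances at least $r_0$. On packings $\Psi_x$ is uniformly bounded. Hence there is a constant $\kappa_0$ such that, for every packing $\gamma$ and every $x$,
\begin{equation}\label{eq:kappa0}
\begin{gathered}
W(x,\gamma)\geq-\kappa_0,\qquad H_\Lambda(\gamma)\geq-\kappa_0\#\gamma_\Lambda,\\
W(x,\gamma)\leq\kappa_0\quad\text{if }\dist(x,\gamma)\geq2r_0.
\end{gathered}
\end{equation}

\begin{lemma}[Inserting a particle]\label{lem:insert}
Let $\bP$ be a Gibbs state of activity $z$. If $r_0=0$, $\rho_\bP\leq M$, and $r$ is defined by $M|B(0,r)|=1/2$, then
\begin{equation}\label{eq:soft}
u_\bP(x)\leq T\log2+2M\int_{|y|\geq r}w_+(y)\,\rd y.
\end{equation}
If $r_0>0$, then with $C$ depending only on $d,w$,
\begin{equation}\label{eq:hard}
-\kappa_0\leq u_\bP(x)\leq C+CT\log\Big(1+\int_{B(x,2r_0)}z\Big).
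\end{equation}
\end{lemma}

\begin{proof}
For $r_0=0$, the event $A$ that $B(x,r)$ is empty has probability at least $1/2$, and $\bE[\1_AW(x,\gamma)]\leq M\int_{|y|\geq r}w_+$. We restrict the expectation in~\eqref{eq:Widom} to $A$ and apply Jensen's inequality to get~\eqref{eq:soft}.

For $r_0>0$, let $m_0$ be the largest number of points of a packing in $\Lambda=B(x,2r_0)$. By~\eqref{eq:DLR} and~\eqref{eq:kappa0},
\begin{equation}\label{eq:hole}
\bP(\gamma_\Lambda=\emptyset)=\bE\,Z_\Lambda^{-1}\geq\Big(1+e^{\kappa_0/T}\int_\Lambda z\Big)^{-m_0}.
\end{equation}
On this event $W(x,\gamma)\leq\kappa_0$, which gives the upper bound in~\eqref{eq:hard}. The lower bound is immediate from~\eqref{eq:kappa0}.
\end{proof}

The two lemmas show that every Gibbs state with $z\leq z_0$ satisfies
\begin{equation}\label{eq:forward}
\sup_x|u_\bP(x)|+\sup_x\bE I_x^2\leq C(z_0,T).
\end{equation}
In particular $z/C\leq\rho_\bP\leq Cz$, the kernels $Y$ and $h$ are bounded, the two-particle density is at most $Cz(x)z(y)$, and
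\begin{equation}\label{eq:PYdecay}
|c_{\rm PY}(x,y)|\leq C(1+|x-y|)^{-s}.
\end{equation}
If $z\in L^1$, then $\gamma$ is almost surely finite, and letting $\Lambda\nearrow\R^d$ in~\eqref{eq:DLR} gives $\bP=\bP_z$.

\subsection{Compactness}

A function of $\gamma$ is \emph{local} if it only depends on $\gamma_\Lambda$ for some bounded $\Lambda$.

\begin{lemma}\label{lem:compact}
Let $\bP_n$ be Gibbs states at temperature $T$ with activities $z_n\leq z_0$. Along a subsequence, $z_n$ converges weakly-$*$ in $L^\ii$ to some $z$, and there is a Gibbs state $\bP$ of activity $z$ such that $\bE_nF\to\bE F$ for all bounded measurable local $F$. Moreover $u_{\bP_n}\to u_\bP$ pointwise and $\rho_{\bP_n}\to\rho_\bP$ weakly-$*$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be bounded. By~\eqref{eq:DLR}, the law of $\gamma_\Lambda$ has a density with respect to $\rd\eta$. At an $m$-point configuration $\eta$ it is at most $z_0^me^{\kappa m/T}\bE_n\prod_{x\in\eta}e^{\kappa\Psi_x/T}$. By Lemma~\ref{lem:Ruelle}, this and $\bE_n\#\gamma_\Lambda$ are bounded uniformly in $n$ and $\eta$, for each $m$. Weak-$*$ compactness, a diagonal argument and Kolmogorov's extension theorem provide a state $\bP$ with the stated local convergence. It inherits the bounds of Lemma~\ref{lem:Ruelle} by monotone convergence. In particular $\sup_k\bE n_k^2<\ii$, which implies the growth condition.

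For $R>r_0+1$, let $W_R=W(x,\gamma_{B(x,R)})$. We have
$$\big|e^{-W(x,\gamma)/T}-e^{-W_R/T}\big|\leq Ce^{\kappa\Psi_x/T}\sum_{y\in\gamma,\ |y-x|\geq R}(1+|x-y|)^{-s}.$$
By the Cauchy--Schwarz inequality, the expectation of the right side is $O(R^{d-s})$ under $\bP$ and, uniformly, under all the $\bP_n$. The function $e^{-W_R/T}$ is local and has bounded second moments. Therefore $\bE_n[Fe^{-W(x,\gamma)/T}]\to\bE[Fe^{-W(x,\gamma)/T}]$ for every $x$ and every bounded local $F$, with a bound uniform in $x$. We can thus pass to the limit in~\eqref{eq:GNZ} when $F$ is bounded, local in $\gamma$ and compactly supported in $x$, using the second moments of the $n_k$ on the left side. A monotone class argument extends~\eqref{eq:GNZ} to all $F\geq0$. The last two assertions follow by taking $F=1$ and using~\eqref{eq:Widom}.
\end{proof}

\subsection{Fluctuations}

The next computation is the inhomogeneous version of the one in~\cite{DF,FH26}.

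\begin{lemma}\label{lem:variance}
Let $\bP$ be a Gibbs state of density $\rho$ and activity $z\leq z_0$. For a test function $\phi$, set $\xi(\phi)=N(\phi)-\int\phi(x)(I_x-1)\rho(x)\,\rd x$. Then
\begin{equation}\label{eq:xi}
\bE[N(g)\xi(\phi)]=\langle g,\phi\rangle,\qquad\bE\,\xi(\phi)^2=\langle\phi,(1-c_{\rm PY})\phi\rangle\leq K\|\phi\|^2
\end{equation}
with $K=K(z_0,T)$. Consequently, $\bE N(g)^2\geq K^{-1}\|g\|^2$ for all test functions $g$.
\end{lemma}

\begin{proof}
We have $\bE I_x=1$ and $I_x(\gamma\cup\{y\})=e^{-w(x-y)/T}I_x(\gamma)$, so~\eqref{eq:GNZ} gives
\begin{equation}\label{eq:IN}
\bE[I_xN(g)]=(hg)(x).
\end{equation}
Together with $\bE[N(g)N(\phi)]=\langle g,(1+h)\phi\rangle$, this is the first identity. It also gives
$$\bE\,\xi(\phi)^2=\|\phi\|^2+\iint\big(Y(x,y)-1-h(x,y)\big)\phi(x)\phi(y)\rho(x)\rho(y)\,\rd x\,\rd y,$$
where the kernel equals $-c_{\rm PY}$. The upper bound follows from~\eqref{eq:PYdecay} and Young's inequality. Finally $\|g\|^4=(\bE[N(g)\xi(g)])^2\leq K\|g\|^2\,\bE N(g)^2$.
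\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{A lower bound on the hard-core partition function}

Here $r_0>0$ and $\lambda=1+\eps/2$. The packings which represent $(1+\eps)\rho$ may consist of touching spheres and have infinite free energy. We first show that a small loss of density creates a uniform gap between the spheres, however irregular $\rho$ is.

\begin{lemma}[Opening a gap]\label{lem:gap}
Let $Q$ be a cube. There is a $\delta>0$, depending only on $d,r_0,|Q|,M,\eps$, such that $\lambda\rho\1_Q$ is $(r_0+\delta)$-representable for all $\rho\in\cD_{M,\eps}$.
\end{lemma}

\begin{proof}
Otherwise there are $\rho_n\in\cD_{M,\eps}$ supported in $Q$ such that $\lambda\rho_n$ is not $(r_0+1/n)$-representable. We may assume that $\rho_n\to\rho$ weakly-$*$. Write $\rho^t(x)=t^{-d}\rho(x/t)$ and fix $t>1$ with $\|\rho^t-\rho\|_{L^1}<\eps/6$. We tile $\R^d$ with cubic cells $q$ of diameter $(t-1)r_0/4$. Only finitely many meet $Q\cup tQ$, so that for $n$ large
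$$\sum_q\Big|\int_q(\rho_n^t-\rho_n)\Big|<\frac\eps6.$$
By dilation, $(1+\eps)\rho_n^t$ is the density of a state with mutual distances at least $tr_0$. We keep a point in the cell $q$ with probability $\min(1,\int_q\rho_n/\int_q\rho_n^t)$, and then move it to a random position with law proportional to $\rho_n\1_q$. The new state has mutual distances at least $r_1=(1+t)r_0/2>r_0$. Its density is $(1+\eps)\widetilde\rho_n$, where
$$0\leq\widetilde\rho_n\leq\rho_n,\qquad\int(\rho_n-\widetilde\rho_n)=\sum_q\Big(\int_q(\rho_n-\rho_n^t)\Big)_+<\frac\eps6.$$
With $\alpha=\lambda/(1+\eps)\leq1-\eps/4$, we have
$$\lambda\rho_n=\alpha(1+\eps)\widetilde\rho_n+(1-\alpha)\nu_n,\qquad\nu_n=\frac{\lambda(\rho_n-\widetilde\rho_n)}{1-\alpha}.$$
Since $\int\nu_n\leq1$, this last function is the density of a state with at most one particle. By convexity $\lambda\rho_n$ is $r_1$-representable for all large $n$, a contradiction.
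\end{proof}

The following is a dual form of the block approximation of~\cite{CDPS,JLM1}.

\begin{lemma}\label{lem:Zlow}
For every cube $Q$, every $\rho\in\cD_{M,\eps}$ and every bounded function $u$,
$$T\log Z\big[\rho e^{u/T}\1_Q\big]\geq\lambda\int_Q\rho u-C(1+T),$$
where $C$ depends only on $d,w,|Q|,M,\eps$.
\end{lemma}

\begin{proof}
We divide $Q$ into finitely many cells $q$ of diameter at most $\delta/4$ and set $m_q=\int_q\rho$. In the state given by Lemma~\ref{lem:gap}, each cell contains at most one point, hence is occupied with probability $\lambda m_q$. Fix a configuration of this state and let each point vary in its cell. The distances remain at least $r_0+\delta/2$, so the energy is at most $C$. Keeping only these configurations in the partition function and using Jensen's inequality in each cell, we find
$$T\log Z\big[\rho e^{u/T}\1_Q\big]\geq-C+\sum_{q\text{ occupied}}\Big(T\log m_q+\frac1{m_q}\int_q\rho u\Big).$$
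It remains to take the expectation and use $m\log m\geq-1/e$.
\end{proof}

\subsection{The pointwise bound}

Let $\bP$ be a Gibbs state of activity $z$ and density $\rho\in\cD_{M,\eps}$, and let $u=u_\bP$. In this subsection the constants depend only on $d,w,M,\eps$.

If $r_0=0$, then $u\leq C(1+T)$ by~\eqref{eq:soft}. Hence $V\geq-T\log M-C(1+T)$ by~\eqref{eq:Widom}, and Lemma~\ref{lem:Ruelle} gives $u\geq-C(1+T)$.

Assume now that $r_0>0$. The function $v=u+\kappa_0$ is non-negative. By~\eqref{eq:forward} it is bounded, with a bound that we do not yet control. Fix $L\geq4r_0$ such that $(L+4r_0)^d<\lambda L^d$. Let $Q_a$ and $Q_a^+$ be the cubes centered at $a$ with side lengths $L$ and $L+4r_0$.

\step{Step 1. Upper bound on the local partition function.}
Take $\Lambda=Q_a^+$. From~\eqref{eq:DLR} and $ze^{-u/T}=\rho$ we get
$$\bE\Big[Z_\Lambda\exp\frac1T\Big(H_\Lambda-\sum_{x\in\gamma_\Lambda}u(x)\Big)\Big]\leq\int(\rho\1_\Lambda)^\eta\,\rd\eta=\exp\int_\Lambda\rho.$$
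Jensen's inequality and~\eqref{eq:kappa0} give $T\,\bE\log Z_\Lambda\leq\int_\Lambda\rho\,(v+T)$. Next we bound $Z_\Lambda$ from below by keeping only the configurations $\eta\subset Q_a$. Those of finite energy have a bounded number of points, all at distance at least $2r_0$ from $\Lambda^c$. Thus $Z_\Lambda\geq e^{-C/T}Z[z\1_{Q_a}]$ by~\eqref{eq:kappa0}, and
\begin{equation}\label{eq:Zup}
T\log Z[z\1_{Q_a}]\leq\int_{Q_a^+}\rho v+C(1+T).
\end{equation}

\step{Step 2. Absorbing the boundary layer.}
Comparing~\eqref{eq:Zup} with Lemma~\ref{lem:Zlow}, we obtain
$$\lambda\int_{Q_a}\rho v\leq\int_{Q_a^+}\rho v+C(1+T),\qquad\forall a\in\R^d.$$
We multiply by $e^{-\vartheta|a-x|}$ and integrate over $a$. With $R$ the diameter of $Q_a^+$, this yields
$$\Big(\lambda L^de^{-\vartheta R}-(L+4r_0)^de^{\vartheta R}\Big)\int_{\R^d}\rho(y)v(y)e^{-\vartheta|y-x|}\,\rd y\leq C\vartheta^{-d}(1+T).$$
The subtraction is allowed because $v$ is bounded. By the choice of $L$, the first factor is positive for some small $\vartheta>0$ depending only on $d,r_0,\eps$. Since $v\geq0$, we conclude that $\int_{Q_x^+}\rho v\leq C(1+T)$ for all $x$.

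\step{Step 3. From averages to points.}
We insert this into~\eqref{eq:Zup}. Since $B(x,2r_0)\subset Q_x$, we find
$$T\log\Big(1+\int_{B(x,2r_0)}z\Big)\leq T\log Z[z\1_{Q_x}]\leq C(1+T).$$
Then~\eqref{eq:hard} gives $|u(x)|\leq C(1+T)$ for all $x$, as we wanted.

\subsection{Existence and characterization}

We now fix $T$.

\step{Step 1. Finite mass.}
Let $\rho\in\cD_{M,\eps}\cap L^1$. By the previous subsection there is an $A>0$ such that $u_\bP/T\leq A-1$ for all Gibbs states with density in $\cD_{M,\eps}$. By~\eqref{eq:forward} there is an $A'>0$ such that $u_\bP/T\geq1-A'$ for all Gibbs states with $z\leq Me^A$. The functional
$$g\mapsto\int\rho g-\log Z[\rho e^g]$$
is concave and continuous on the closed bounded convex set $\{-A'\leq g\leq A\}$ of $L^2(\rho\,\rd x)$, so it has a maximizer $g$. Let $\rho'=\rho e^{g-u/T}$ be the density of $\bP_{\rho e^g}$, with $u$ its excess chemical potential. Optimality means that, almost everywhere,
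$$\rho'\leq\rho\ \text{ on }\{g>-A'\},\qquad\rho'\geq\rho\ \text{ on }\{g<A\}.$$
On $\{g=-A'\}$ we have $\rho'\leq\rho/e$. Hence $\rho'\leq\rho$ everywhere, which implies $\rho'\in\cD_{M,\eps}$. Therefore $g\leq u/T\leq A-1$ on $\{\rho>0\}$, and $\rho'=\rho$.

By~\eqref{eq:main}, any two solutions have integrable activities $z_1,z_2$, with $\log(z_1/z_2)$ bounded on $\{\rho>0\}$. The states are thus $\bP_{z_1}$ and $\bP_{z_2}$, and
$$\cH(\bP_{z_1}|\bP_{z_2})+\cH(\bP_{z_2}|\bP_{z_1})=\int(\rho_{\bP_{z_1}}-\rho_{\bP_{z_2}})\log\frac{z_1}{z_2}=0.$$
The two states coincide, and $z_1=z_2$ by~\eqref{eq:Widom}.

\step{Step 2. Infinite mass.}
For any $\rho\in\cD_{M,\eps}$, Step~1 provides Gibbs states of densities $\rho\1_{B(0,n)}$. Their activities are bounded uniformly in $n$ by~\eqref{eq:main}. Lemma~\ref{lem:compact} gives a Gibbs state of density $\rho$.

\step{Step 3. Necessity.}
Let $\bP$ be a Gibbs state. Its density $\rho$ is bounded by~\eqref{eq:forward}, which is all we need if $r_0=0$. If $r_0>0$, take an independent Poisson process of density $\rho$. We add to $\gamma$ the Poisson points which are at distance at least $r_0$ from $\gamma$ and from all the other Poisson points. The result is a packing, of density
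$$\rho(x)\Big(1+\bP\big(\dist(x,\gamma)\geq r_0\big)\,e^{-\int_{B(x,r_0)}\rho}\Big).$$
By~\eqref{eq:hole} this is at least $(1+\eps)\rho(x)$ for some $\eps>0$. Theorem~\ref{thm:main} is proved.\qed

\section{Proof of Theorems~\ref{thm:unique} and~\ref{thm:counter}}

In the rest of the paper we replace $w$ and $V$ by $w/T$ and $V/T$, so that $T=1$, and we drop the index $T$.

\subsection{Restriction to a cube}

For a cube $\Lambda$ of side length $\ell$ and $0\leq\rho\leq M$, we define
$$\cB_\Lambda[\rho]=\int_\Lambda\rho(x)\big(1+\dist(x,\Lambda^c)\big)^{d-s}\rd x\leq2dM|\Lambda|\,b(\ell)$$
and $\Lambda'=\{x\in\Lambda:\dist(x,\Lambda^c)\geq r_0+1\}$. Then
\begin{equation}\label{eq:bdry}
\int_{\Lambda\setminus\Lambda'}\rho+\int_\Lambda\int_{\Lambda^c}\frac{\rho(x)\rho(y)}{(1+|x-y|)^s}\,\rd y\,\rd x\leq C\cB_\Lambda[\rho].
\end{equation}
For integrable activities $0\leq z'\leq z''\leq z_0$ we also have
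\begin{equation}\label{eq:remove}
0\leq\log Z[z'']-\log Z[z']\leq C(z_0)\int(z''-z').
\end{equation}
Indeed, the derivative of $\log Z$ along the segment is $\int(z''-z')e^{-u}$, where $u$ belongs to the intermediate state, and~\eqref{eq:forward} applies.

\begin{lemma}\label{lem:restrict}
Let $\bP$ be a Gibbs state of activity $z$ and density $\rho\in\cD_{M,\eps}$. Then
$$\frac1C\int_\Lambda\rho\,\big|u_\bP-u[\rho\1_\Lambda]\big|^2\leq G[\rho\1_\Lambda]-\int_\Lambda\rho\log z+\log Z[z\1_\Lambda]\leq C\cB_\Lambda[\rho].$$
\end{lemma}

\begin{proof}
Call $\Delta$ the middle quantity. Let $z_\Lambda=e^{-V[\rho\1_\Lambda]}$ and $g=(u_\bP-u[\rho\1_\Lambda])\1_\Lambda$, so that $z\1_\Lambda=z_\Lambda e^g$. By~\eqref{eq:Gibbs} and Taylor's formula,
$$\Delta=\log Z[z_\Lambda e^g]-\log Z[z_\Lambda]-\int\rho g=\int_0^1(1-t)\Var_{\bP_{z_\Lambda e^{tg}}}\Big(\sum_{x\in\gamma}g(x)\Big)\rd t.$$
By Theorem~\ref{thm:main} the activities $z_\Lambda e^{tg}$ are comparable to $\rho\1_\Lambda$, and by~\eqref{eq:forward} so are the corresponding densities. Lemma~\ref{lem:variance} gives the first inequality.

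For the second one, we use the law $\bQ$ of $\gamma_\Lambda$ under $\bP$ as a trial state. From~\eqref{eq:Gibbs},~\eqref{eq:DLR} and the convexity of the relative entropy,
$$\Delta\leq\cH(\bQ|\bP_{z\1_\Lambda})\leq\log Z[z\1_\Lambda]-\bE\log Z_\Lambda-\bE\,W(\gamma_\Lambda,\gamma_{\Lambda^c}).$$
The two-particle density is at most $C\rho(x)\rho(y)$, so $-\bE\,W(\gamma_\Lambda,\gamma_{\Lambda^c})\leq C\cB_\Lambda[\rho]$ by~\eqref{eq:bdry}. In $Z_\Lambda$ we keep only the configurations $\eta\subset\Lambda'$ and apply Jensen's inequality for the state $\bP_{z\1_{\Lambda'}}$, whose density is at most $C\rho$. This gives
$$\log Z_\Lambda(\gamma)\geq\log Z[z\1_{\Lambda'}]-C\int_{\Lambda'}\rho(x)\Psi_x(\gamma_{\Lambda^c})\,\rd x.$$
We take the expectation and conclude by~\eqref{eq:remove} and~\eqref{eq:bdry}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}

The estimate~\eqref{eq:mean} is contained in Lemma~\ref{lem:restrict}. Let now $\rho$ be periodic with respect to the lattice generated by $e_1,\dots,e_d$. Since $b(\ell)\to0$, there is at most one periodic potential.

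To construct it, take any Gibbs state $\bP$ of density $\rho$. Its translates by the $e_i$ have the same density. By~\eqref{eq:mean}, the function
$$F(x)=\rho(x)\sum_{i=1}^d|u_\bP(x+e_i)-u_\bP(x)|^2$$
satisfies $\int_\Lambda F=o(|\Lambda|)$ for large cubes. Averaging over the lattice points of a large cube, we find for each $n$ a lattice point $a_n$ with $\int_{B(a_n,n)}F\leq1/n$. We apply Lemma~\ref{lem:compact} to the translates of $\bP$ by $-a_n$. The limit $\bP'$ has density $\rho$ and, by dominated convergence, its activity $\rho e^{u_{\bP'}}$ is periodic. The averages of the lattice translates of $\bP'$ over large boxes are Gibbs states with this activity and density. Any of their limits in Lemma~\ref{lem:compact} is periodic.

If $\rho$ is constant, every translate of the periodic potential is again a periodic solution. By uniqueness the potential is constant.\qed

\subsection{Proof of Theorem~\ref{thm:counter}}

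We first construct an example for the Ising model, in which a magnetic field at one site is hidden by correlations between the phases of three infinite regions. We then realize it with hard spheres.

\step{Step 1. An Ising model with three arms.}
Let $\Gamma_1=\{v\in\Z^2:v_1\geq1,\ v_2\geq0\}$ and let $\Gamma_2,\Gamma_3$ be its rotations by $\pi/2$ and $\pi$. These three quadrants are disjoint. The graph $\Gamma$ has vertex set $\{0\}\cup\Gamma_1\cup\Gamma_2\cup\Gamma_3$. Its edges are the nearest-neighbor edges inside each $\Gamma_i\cup\{0\}$. Thus the origin is joined to the three corners and there is no edge between different quadrants.

We consider spins $\sigma_v=\pm1$ with a weight $e^{J\sigma_v\sigma_{v'}}$ for each edge. Let $\mu_i^\pm$ be the plus and minus states on $\Gamma_i\cup\{0\}$ at zero field. The mean of $\sigma_0$ under $\mu_i^\pm$ is $\pm m$, with the same $m<1$ for all $i$. A contour of length $n>1$ separating the origin from infinity is a dual path between the two sides of the quadrant, and there are at most $C^n$ of them. By the Peierls argument we can therefore fix $J$ so large that $m>0$.

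For $|\tau|<m^3/2$ and $\omega\in\{\pm1\}^3$, let
\begin{gather*}
a_\tau(\omega)=1+\frac\tau{2m}(\omega_1+\omega_2+\omega_3)-\frac\tau{2m^3}\,\omega_1\omega_2\omega_3>0,\\
\pi_\tau(\omega,\sigma_0)=\frac{a_\tau(\omega)}{2(1+\tau\sigma_0)}\prod_{i=1}^3\frac{1+m\omega_i\sigma_0}2.
\end{gather*}
Summing over $\omega_2$ and $\omega_3$ amounts to replacing both by $m\sigma_0$ in $a_\tau$, which then becomes $1+\tau\sigma_0$. Hence $\pi_\tau$ is a probability and, for each $i$,
\begin{equation}\label{eq:marginal}
\pi_\tau(\omega_i,\sigma_0)=\frac{1+m\omega_i\sigma_0}4 .
\end{equation}
We draw $(\omega,\sigma_0)$ from $\pi_\tau$, and then the spins in the three quadrants independently from $\mu_i^{\omega_i}(\,\cdot\,|\sigma_0)$. Call $\nu_\tau$ the law of all the spins. By~\eqref{eq:marginal}, its restriction to each $\Gamma_i\cup\{0\}$ does not depend on $\tau$.

The factor $(1+m\omega_i\sigma_0)/2$ is the probability of $\sigma_0$ under $\mu_i^{\omega_i}$. Given $\omega$, the law of the spins is therefore proportional to
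$$\frac1{1+\tau\sigma_0}\prod_{i=1}^3\mu_i^{\omega_i}(\sigma_0,\rd\sigma_{\Gamma_i}).$$
Flipping one spin and using the Gibbs property of each factor, we see that this is a Gibbs measure on $\Gamma$ with the field $\mathfrak h_0=-\operatorname{artanh}\tau$ at the origin and $\mathfrak h_v=0$ elsewhere. So is the mixture $\nu_\tau$.

\step{Step 2. A hard-core lattice gas.}
We place a site at $2v$ for each vertex $v$ of $\Gamma$ and at $v+v'$ for each edge $\{v,v'\}$. Given spins of law $\nu_\tau$, the vertex site $2v$ is occupied when $\sigma_v=-1$. An edge site whose two endpoints are empty is occupied with probability $1-e^{-4J}$, independently of the others. All remaining edge sites are empty. No two occupied sites are then at distance $1$.

Condition on all sites except one, whose neighbors at distance $1$ are empty. The odds that it is occupied are $\lambda_{v+v'}=e^{4J}-1$ for an edge site, and
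$$\lambda_{2v}=e^{-2\mathfrak h_v-2J\sum_{v'\sim v}\sigma_{v'}}\;e^{2J\sum_{v'\sim v}(1+\sigma_{v'})}=e^{2J\deg v-2\mathfrak h_v}$$
for a vertex site. We have thus obtained a Gibbs measure of the lattice gas with nearest-neighbor exclusion and bounded activities $\lambda_a$. Only $\lambda_0=e^{6J}(1+\tau)/(1-\tau)$ depends on $\tau$. Since each edge lies in some $\Gamma_i\cup\{0\}$, none of the occupation probabilities does.

\step{Step 3. Hard spheres.}
By scaling we may assume $r_0=6/5$. We view the sites as points of $\R^2\times\{0\}\subset\R^d$ and set
$$z_\tau=\sum_a\lambda_a\frac{\1_{B(a,1/20)}}{|B(a,1/20)|}.$$
Two points in the same ball, or in balls whose centers are at distance $1$, violate the hard core. All other centers are at distance at least $\sqrt2$, and points in the corresponding balls do not interact. We put one independent, uniformly distributed particle in the ball of each occupied site. The odds computed in Step~2 say exactly that this state satisfies~\eqref{eq:GNZ} with the activity $z_\tau$. Its density does not depend on $\tau$, whereas $z_\tau$ is strictly increasing in $\tau$ on $B(0,1/20)$ and independent of $\tau$ elsewhere.\qed

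\section{Proof of Theorems~\ref{thm:OZ} and~\ref{thm:stability}}

By Theorem~\ref{thm:main}, the constants in~\eqref{eq:forward},~\eqref{eq:PYdecay} and Lemma~\ref{lem:variance} are uniform over all Gibbs states with density in $\cD_{M,\eps}$.

\subsection{Proof of Theorem~\ref{thm:OZ}}

Let $\Pi$ be the orthogonal projection of $L^2(\bP)$ onto the closure of the space of fluctuations $N(g)$, and let $R_x=(1-\Pi)(I_x-1)$. We claim that the direct correlation function is
\begin{equation}\label{eq:formula}
\boxed{c(x,y)=c_{\rm PY}(x,y)+\widetilde c(x,y),\qquad\widetilde c(x,y)=\bE[R_xR_y].}
\end{equation}
The kernel $\widetilde c$ is positive semi-definite, and it is bounded because $\bE R_x^2\leq\bE I_x^2\leq C$. By definition of $\xi$,
$$(1-\Pi)\xi(\phi)=-\int\phi(x)R_x\,\rho(x)\,\rd x.$$
Using both identities in~\eqref{eq:xi}, we find that the right side of~\eqref{eq:OZ} equals
\begin{align*}
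\sup_g\big\{2\bE[\xi(\phi)N(g)]-\bE N(g)^2\big\}&=\bE\big(\Pi\xi(\phi)\big)^2\\
&=\bE\,\xi(\phi)^2-\bE\big((1-\Pi)\xi(\phi)\big)^2\\
&=\langle\phi,(1-c_{\rm PY}-\widetilde c\,)\phi\rangle.
\end{align*}
This proves~\eqref{eq:OZ}. Uniqueness follows by polarization. The quantity just computed lies between $0$ and $K\|\phi\|^2$, hence $|\langle\phi,c\phi\rangle|\leq C\|\phi\|^2$. Moreover, for every $x$ and every test function $\phi$,
$$|(\widetilde c\phi)(x)|=\big|\bE[R_x\,(1-\Pi)\xi(\phi)]\big|\leq C\|\phi\|.$$
Thus $\int\widetilde c(x,y)^2\rho(y)\,\rd y\leq C$, and~\eqref{eq:cbound} follows from~\eqref{eq:PYdecay}.

Let now $\bP$ be translation-invariant. Translations act on $L^2(\bP)$ as a strongly continuous unitary group, which commutes with $\Pi$ and maps $R_0$ to $R_x$. Hence $\widetilde c$ is a uniformly continuous function of $x-y$. Being square integrable, it tends to zero at infinity, and so does $c_{\rm PY}$.

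Finally, $\bE N(g)^2=\rho\int|\widehat g|^2\,\rd S$ for Schwartz functions $g$. By the Bochner--Schwartz theorem and Lemma~\ref{lem:variance}, $S$ is a tempered measure with $\rd S\geq K^{-1}\rd k$. Since $h$ is bounded, the supremum in~\eqref{eq:OZ} can be restricted to Schwartz functions. These are dense in $L^2(\rd S)$, so we may optimize $\widehat g$ pointwise. We take $\widehat g=0$ on a symmetric null set carrying the singular part of $S$ and $\widehat g=\widehat\phi/S_{\rm ac}$ elsewhere. The supremum is $\rho\int|\widehat\phi|^2/S_{\rm ac}$, which proves that $1-\rho\,\widehat c=1/S_{\rm ac}$.\qed

\subsection{Proof of Theorem~\ref{thm:stability}}

Let $\rho_t=(1-t)\rho_0+t\rho_1\in\cD_{M,\eps}$ and $u_t=u[\rho_t]$. By Lemma~\ref{lem:compact} and uniqueness, $t\mapsto u_t(x)$ is continuous on $[0,1]$ for every $x$.

\step{Step 1. Differentiability.}
Fix $t\in(0,1)$ and let $\bP_z$ be the state of density $\rho_t$. Set $\phi=(\rho_1-\rho_0)/\rho_t$, with $\phi=0$ where $\rho_t=0$. This function is bounded. For a bounded Borel function $g$, the state $\bP_{ze^g}$ has excess chemical potential $u_t-\cR(g)$ and density $\rho_te^{g+\cR(g)}$, where
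$$\cR(g)(x)=\log\frac{\bE[I_xe^{N(g)}]}{\bE\,e^{N(g)}}.$$
The number of particles has all its exponential moments under $\bP_z$, and $I_x$ is bounded in $L^2(\bP_z)$. Hence $\cR$ is a smooth map near the origin of the Banach space of bounded Borel functions. We have $\cR(0)=0$, and $\cR'(0)=h$ by~\eqref{eq:IN}.

Since $\rho_t\in L^1$, the operator $h$ maps $L^2(\rho_t\,\rd x)$ continuously into the bounded functions. By Lemma~\ref{lem:variance} we have $1+h\geq K^{-1}$ on $L^2(\rho_t\,\rd x)$. It follows that $1+h$ is also invertible on the bounded functions. The inverse function theorem gives a smooth curve $g_{t'}$, for $t'$ near $t$, with
$$g_{t'}+\cR(g_{t'})=\log\big(1+(t'-t)\phi\big).$$
By uniqueness $u_{t'}=u_t-\cR(g_{t'})$. With $g=(1+h)^{-1}\phi$ we obtain
\begin{equation}\label{eq:deriv}
\partial_tu_t(x)=-\bE[I_xN(g)]=g(x)-\phi(x).
\end{equation}
In $L^2(\rho_t\,\rd x)$ this reads $\partial_tu_t=-c\,\phi$, by~\eqref{eq:OZ}.

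\step{Step 2. Estimates.}
We have $\bE N(g)^2=\langle\phi,(1+h)^{-1}\phi\rangle\leq K\|\phi\|^2$. Since $\rho_t\geq\min(t,1-t)(\rho_0+\rho_1)$, it follows from~\eqref{eq:deriv} that
$$|\partial_tu_t(x)|^2\leq C\int\frac{(\rho_1-\rho_0)^2}{\rho_t}\leq\frac{C}{\min(t,1-t)}\int(\sqrt{\rho_1}-\sqrt{\rho_0})^2.$$
Taking the square root and integrating over $t$ gives~\eqref{eq:Lip}.

By~\eqref{eq:Gibbs},
\begin{equation}\label{eq:Gex}
\Phi(t):=G^\ex[\rho_t]=\int\rho_t(1+u_t)-\log Z[\rho_te^{u_t}].
\end{equation}
Differentiating gives $\Phi'(t)=\int(\rho_1-\rho_0)u_t$. Both $\Phi$ and $\Phi'$ are continuous up to $t=0$ and $t=1$, by dominated convergence. Furthermore $|\Phi''(t)|=|\langle\phi,c\phi\rangle|\leq C\int(\rho_1-\rho_0)^2/\rho_t$. The bound~\eqref{eq:Taylor} follows from Taylor's formula and the identity
$$\int_0^1(1-t)\frac{(\rho_1-\rho_0)^2}{\rho_t}\,\rd t=D(\rho_1|\rho_0).$$
This concludes the proof.\qed

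\section{Proof of Theorem~\ref{thm:LDA}}

We choose $\eps$ as in~\eqref{eq:cp}, so that all the previous results apply to every $0\leq\rho\leq M$.

\step{Step 1. Almost additivity.}
Let $\rho$ and $\rho\log\rho$ be integrable and let $(\Lambda_j)$ be a tiling of $\R^d$ by cubes. We claim that
\begin{equation}\label{eq:additive}
\Big|G[\rho]-\sum_jG[\rho\1_{\Lambda_j}]\Big|\leq C\cB,\qquad\cB:=\sum_j\cB_{\Lambda_j}[\rho].
\end{equation}
With $z=e^{-V[\rho]}\leq C\rho$ we have $G[\rho]=\int\rho\log z-\log Z[z]$. By Lemma~\ref{lem:restrict} it is enough to show that $|\log Z[z]-\sum_j\log Z[z\1_{\Lambda_j}]|\leq C\cB$. By~\eqref{eq:remove} and~\eqref{eq:bdry} we may replace $z$ with $z'=z\sum_j\1_{\Lambda_j'}$ in both terms. Let $X$ be the total interaction between points of different cubes and let $\bQ$ be the independent superposition of the states $\bP_{z'\1_{\Lambda_j}}$. Then
$$\frac{Z[z']}{\prod_jZ[z'\1_{\Lambda_j}]}=\int e^{-X}\,\rd\bQ=\Big(\int e^X\,\rd\bP_{z'}\Big)^{-1}.$$
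By Jensen's inequality the logarithm lies between $-\int X\,\rd\bQ$ and $-\int X\,\rd\bP_{z'}$. Both states have a two-particle density at most $C\rho(x)\rho(y)$, and points of different cubes are at distance at least $r_0+1$. Hence both integrals are $O(\cB)$ by~\eqref{eq:bdry}, which proves~\eqref{eq:additive}.

\step{Step 2. Constant densities.}
Let $0<a\leq M$. By Theorem~\ref{thm:unique} there is a Gibbs state of density $a$ with a constant activity $ae^{\bar u(a)}$. For a cube $\Lambda$ of side length $\ell$ and any $\mu\in\R$, the identity~\eqref{eq:Gibbs} gives
$$G[a\1_\Lambda]\geq\mu a|\Lambda|-\log Z[e^\mu\1_\Lambda].$$
By Lemma~\ref{lem:restrict} this is an equality up to $o(|\Lambda|)$ when $\mu=\log a+\bar u(a)$. Therefore $G[a\1_\Lambda]/|\Lambda|\to f(a)$ as $\ell\to\ii$. Let $f^\ex(a)=f(a)-a(\log a-1)$, which is $O(a)$ by~\eqref{eq:Gex}. We apply~\eqref{eq:additive} to a cube of side length $n\ell$ tiled by translates of $\Lambda$ and let $n\to\ii$. This gives the first of the two estimates
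\begin{equation}\label{eq:const}
\big|G^\ex[a\1_\Lambda]-|\Lambda|f^\ex(a)\big|\leq Ca|\Lambda|b(\ell),\qquad\int_\Lambda\big|u[a\1_\Lambda]-\bar u(a)\big|^2\leq C|\Lambda|b(\ell).
\end{equation}
The second one is Lemma~\ref{lem:restrict}. The constants do not depend on $a$.

\step{Step 3. One cube.}
The function $g=u[a\1_\Lambda]-\bar u(a)$ is uniformly bounded by Theorem~\ref{thm:main}. For any $0\leq\rho\leq M$, Young's inequality gives
$$\pm(\rho-a)g\leq D(\rho|a)+a(e^{\pm g}-1\mp g)\leq D(\rho|a)+Cag^2.$$
Combining this with~\eqref{eq:Taylor} and~\eqref{eq:const}, we obtain
\begin{equation}\label{eq:onecube}
\Big|G^\ex[\rho\1_\Lambda]-|\Lambda|f^\ex(a)-\bar u(a)\int_\Lambda(\rho-a)\Big|\leq C\int_\Lambda D(\rho|a)+Ca|\Lambda|b(\ell).
\end{equation}
Taking $\rho$ equal to a constant $a'\in[0,M]$ and letting $\ell\to\ii$ shows that
$$|f^\ex(a')-f^\ex(a)-\bar u(a)(a'-a)|\leq CD(a'|a).$$
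We use this with $a'=\rho(x)$ in~\eqref{eq:onecube}, and choose for $a$ the average of $\rho$ over $\Lambda$. There is nothing to prove if that average vanishes. The logarithmic Sobolev inequality in a cube~\cite[Chap.~5]{BGL} states that $\int_\Lambda D(\rho|a)\leq C\ell^2\int_\Lambda|\nabla\sqrt\rho|^2$ for this choice of $a$. Hence
$$\Big|G[\rho\1_\Lambda]-\int_\Lambda f(\rho)\Big|\leq Cb(\ell)\int_\Lambda\rho+C\ell^2\int_\Lambda|\nabla\sqrt\rho|^2.$$
We sum over a tiling by cubes of side length $\ell$ and use~\eqref{eq:additive}. The average of $\cB$ over the translations of the tiling is at most $2d\,b(\ell)\int\rho$, and~\eqref{eq:LDA} follows.\qed

\end{document}
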